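\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[text={16.5cm,23.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cw}{cw}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Completing the clique-width dichotomies for split and chordal graphs\\ via hypergraph decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. In 2015, Brandst\"adt, Dabrowski, Huang, and Paulusma determined for which graphs $F$ the $F$-free split graphs, and for which the $F$-free chordal graphs, have bounded clique-width, leaving two cases open in each classification. We settle all four. For the two split cases, $F_4$ and $F_5$, we express the forbidden subgraph as a condition on the intersections and differences of the hyperedges of a hypergraph. We show that every such hypergraph is a perturbation of bounded rank of a recursively decomposable one. It follows that $F_4$-free and $F_5$-free split graphs have clique-width at most $64$ and $256$, respectively. For the two chordal cases, $F_1$ and $F_2$, the answer is the opposite: we construct chordal graphs of arbitrarily large clique-width that contain neither graph.
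\end{abstract}

\section{Introduction}\label{sec:intro}

Clique-width measures how many labels are needed to assemble a graph by a few simple operations. Many hard problems become tractable when it is bounded~\cite{CMR,EGW,GS}, and much work has gone into deciding which hereditary graph classes have this property (see the surveys~\cite{DJP,KLM}). A natural way to organize the question is to fix a well-understood class and to forbid one more induced subgraph $F$. The answer is known for every $F$ in the class of all graphs~\cite{DP2}, of bipartite graphs~\cite{DP1}, and of weakly chordal graphs~\cite{BDHPc}.

For split graphs and for chordal graphs, Brandst\"adt, Dabrowski, Huang, and Paulusma~\cite{BDHPs,BDHPc} came very close to a full answer. Up to complementation, they decided the split case for every $F$ except two seven-vertex graphs $F_4$ and $F_5$. They decided the chordal case for every $F$ except two six-vertex graphs $F_1$ and $F_2$. The four graphs are shown in Fig.~\ref{fig:four}. To the best of our knowledge, none of these cases has been resolved since.

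\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill,inner sep=1.7pt}]
\begin{scope}
\node[v](a)at(0,1){};\node[v](b)at(1,1){};\node[v](c)at(1,0){};\node[v](d)at(0,0){};
\node[v](p)at(-0.9,1){};\node[v](q)at(-0.9,0){};
\draw(a)--(b)--(c)--(d)--(a)--(c) (b)--(d) (p)--(a) (q)--(d);
\node at(0.2,-1.3){$F_1$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\node[v](a)at(0,1){};\node[v](b)at(1,1){};\node[v](c)at(1,0){};\node[v](d)at(0,0){};
\node[v](p)at(-0.9,1){};\node[v](q)at(0.5,-0.7){};
\draw(a)--(b)--(c)--(d)--(a)--(c) (b)--(d) (p)--(a) (c)--(q)--(d);
\node at(0.4,-1.3){$F_2$};
\end{scope}
\begin{scope}[xshift=7.3cm]
\node[v](a)at(0,0.5){};\node[v](b)at(1,0.5){};\node[v](c)at(0.5,1.2){};\node[v](d)at(0.5,-0.2){};
\node[v](p)at(-0.8,0.5){};\node[v](q)at(1.8,0.5){};\node[v]at(1.6,-0.2){};
\draw(p)--(a)--(b)--(q) (a)--(c)--(b) (a)--(d)--(b);
\node at(0.5,-1.3){$F_4$};
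\end{scope}
\begin{scope}[xshift=11.7cm]
\node[v](a)at(0,1){};\node[v](b)at(1,1){};\node[v](c)at(1,0){};\node[v](d)at(0,0){};
\node[v](p)at(0.5,1.7){};\node[v](q)at(1.9,1){};\node[v](r)at(-0.9,0){};
\draw(a)--(b)--(c)--(d)--(a)--(c) (b)--(d) (a)--(p)--(b)--(q) (r)--(d);
\node at(0.5,-1.3){$F_5$};
\end{scope}
\end{tikzpicture}
\caption{The four open cases, named as in~\cite{BDHPs,BDHPc}.}\label{fig:four}
\end{figure}

Our approach comes from the work of Boros, Gurvich, and Milani\v c~\cite{BGM} on $1$-Sperner hypergraphs. They regard a split graph as an incidence graph of a hypergraph, so that a forbidden induced subgraph becomes a condition on the set differences of hyperedges. They then decompose the hypergraph recursively and read off a bound on the clique-width. In this way they proved that split graphs with no induced six-vertex double star with centers of degree three have clique-width at most $5$, provided the hypergraph is Sperner. We apply the same scheme to $F_4$ and $F_5$. No Sperner assumption is available here, and we need new decomposition theorems.

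Two other ingredients are classical. Passing between split and bipartite graphs and complementing a bounded number of vertex sets are standard tools in this area, and both are used in~\cite{BDHPs}. Our basic class is that of $P_6$-free bipartite graphs, whose recursive structure was found by Fouquet, Giakoumakis, and Vanherpe~\cite{FGV}.

\subsection*{Our results}

\noindent{\bf 1.~Decomposition theorems for two classes of split graphs.}
Consider the hypergraph of an $F_4$-free split graph. We show that its incidence matrix differs from that of a laminar hypergraph by a matrix of rank at most $4$ over $GF(2)$ (Theorem~\ref{thm:F4}). For an $\overline{F_5}$-free split graph, the incidence matrix differs by a matrix of rank at most $6$ from the biadjacency matrix of a $P_6$-free bipartite graph (Theorem~\ref{thm:F5}).

\medskip
\noindent{\bf 2.~The dichotomy for split graphs.}
We deduce that $F_4$-free split graphs have clique-width at most $64$ and $F_5$-free split graphs have clique-width at most $256$ (Theorem~\ref{thm:bounded}). Hence the $F$-free split graphs have bounded clique-width if and only if $F$ or $\overline F$ is edgeless or is an induced subgraph of $F_4$ or $F_5$ (Theorem~\ref{thm:split}). The seven six-vertex cases proved bounded in~\cite{BDHPs}, without explicit constants, are special cases of our bounds. We have not tried to optimize the constants.

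\medskip
\noindent{\bf 3.~The dichotomy for chordal graphs.}
For every $n\ge2$ we construct an $\{F_1,F_2\}$-free chordal graph with $n^2+n$ vertices and clique-width at least $n/3$ (Theorem~\ref{thm:unbounded}). Thus both open chordal cases are unbounded, although the corresponding classes of split graphs are bounded~\cite{BDHPs}. This completes the second classification (Theorem~\ref{thm:chordal}).

\medskip
\noindent{\bf 4.~Well-quasi-ordering and algorithms.}
The decompositions also show that all the bounded classes of $F$-free split graphs are well-quasi-ordered, even with finitely many vertex labels. By a recent theorem of Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT}, there are no other such classes of $F$-free split graphs (Theorem~\ref{thm:wqo}). We also obtain new polynomially solvable cases of several problems.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and the earlier results that we need. In Section~\ref{sec:translate}, we restate the four forbidden subgraphs in terms of hypergraphs. The decomposition theorems are proved in Section~\ref{sec:decomp}, and the two dichotomies in Section~\ref{sec:cw}. Section~\ref{sec:consequences} gives the further consequences.

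\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on graphs}

Graphs are finite and simple. We write $\overline G$ for the complement of $G$, $G[X]$ for the subgraph induced by $X$, and $G_1+G_2$ for the disjoint union. As usual, $P_n$, $K_n$, and $K_{1,n}$ are the path, the complete graph, and the star. A set $X$ is \emph{complete} (resp., \emph{anticomplete}) to a disjoint set $Y$ if all (resp., none) of the possible edges between them are present. We put $[n]=\{1,\dots,n\}$.

\medskip
\noindent{\bf Split and chordal graphs.}
A graph is \emph{split} if its vertex set is the disjoint union of a clique and an independent set. The complement of a split graph is split. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\medskip
\noindent{\bf The four graphs.}
Each of $F_1$, $F_2$, and $F_5$ consists of a clique $\{a,b,c,d\}$ and some further, pairwise non-adjacent vertices. The neighborhoods of these further vertices are
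\[
\{a\},\{d\}\ \text{ in }F_1;\qquad \{a\},\{c,d\}\ \text{ in }F_2;\qquad \{a,b\},\{b\},\{d\}\ \text{ in }F_5.
\]
The graph $F_4$ consists of an edge $ab$ and five further vertices, with neighborhoods $\{a,b\}$, $\{a,b\}$, $\{a\}$, $\{b\}$, and $\emptyset$.

\medskip
\noindent{\bf Clique-width.}
A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ using four operations: create a labeled vertex; take a disjoint union; join all vertices labeled $i$ to all vertices labeled $j\ne i$; rename label $i$ to $j$. The \emph{clique-width} $\cw(G)$ is the least $k$ for which some $k$-expression builds $G$.

The two known classifications are as follows. The \emph{bull} is a triangle with pendant edges at two of its vertices, and $S_{1,1,2}$ is $K_{1,3}$ with one edge subdivided once.

\begin{theorem}[Brandst\"adt et al.~\cite{BDHPs}]\label{thm:old-split}
Let $F$ be a graph such that neither $F$ nor $\overline F$ is $F_4$ or $F_5$. The class of $F$-free split graphs has bounded clique-width if and only if $F$ or $\overline F$ is edgeless or is an induced subgraph of $F_4$ or $F_5$.
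\end{theorem}

\begin{theorem}[Brandst\"adt et al.~\cite{BDHPc}]\label{thm:old-chordal}
Let $F$ be a graph other than $F_1$ and $F_2$. The class of $F$-free chordal graphs has bounded clique-width if and only if $F$ is complete or is an induced subgraph of one of the graphs
\begin{equation}\label{eq:list}
\mathrm{bull},\quad P_1+P_4,\quad \overline{P_1+P_4},\quad \overline{K_{1,3}+2P_1},\quad P_1+\overline{P_1+P_3},\quad P_1+\overline{2P_1+P_2},\quad \overline{S_{1,1,2}}.
\end{equation}
\end{theorem}

\subsection{Preliminaries on hypergraphs}

A \emph{hypergraph} $\HH=(V,E)$ consists of a finite set $V$ of vertices and a finite indexed family $E$ of subsets of $V$, the hyperedges. Hyperedges may be empty or repeated. The \emph{trace} of a hyperedge $e$ on $X\subseteq V$ is $e\cap X$. We say that $e$ is \emph{trivial on $X$} if this trace is $\emptyset$ or $X$. Two sets are \emph{comparable} if one contains the other, and $\HH$ is \emph{laminar} if any two hyperedges are disjoint or comparable. Symmetric difference is denoted by $\sd$.

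\medskip
\noindent{\bf Incidence graphs.}
Following~\cite{BGM}, the \emph{bigraph} $B(\HH)$ is the bipartite graph on $V\cup E$ in which $v$ is adjacent to $e$ when $v\in e$. The \emph{edge-clique split graph} $S(\HH)$ is obtained from $B(\HH)$ by making $E$ a clique. Every split graph is $S(\HH)$ for some $\HH$.

\medskip
\noindent{\bf Switchings.}
Let $T_1,\dots,T_r\subseteq V$. To \emph{switch} a hyperedge $e$ by $T_i$ is to replace it with $e\sd T_i$.

\begin{definition}
A hypergraph $\HH$ is an \emph{$r$-switching} of a hypergraph $\HH_0$ if there are sets $T_1,\dots,T_r$ such that $\HH$ is obtained from $\HH_0$ by switching each hyperedge by some (possibly none) of them.
\end{definition}

The chosen sets may differ from one hyperedge to another, and some $T_i$ may be empty. The relation is symmetric. It says that the two incidence matrices differ by a matrix of rank at most $r$ over $GF(2)$.

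\medskip
\noindent{\bf Zigzags.}
A \emph{zigzag} is a tuple $(f,g,h;x,y,z)$ of three hyperedges and three distinct vertices such that the traces of $f$, $g$, $h$ on $\{x,y,z\}$ are
\[
\{x\},\qquad \{x,y\},\qquad \{y,z\},
\]
respectively. Equivalently, $f,x,g,y,h,z$ is an induced path in $B(\HH)$. Thus $\HH$ is zigzag-free exactly when $B(\HH)$ is $P_6$-free. Laminar hypergraphs are zigzag-free, because the hyperedges $g$ and $h$ of a zigzag intersect and are incomparable.

\medskip
\noindent{\bf Pure partitions.}
A \emph{pure partition} of $\HH$ is a partition of $V\cup E$ into two non-empty sets $V_1\cup E_1$ and $V_2\cup E_2$, where $V_i\subseteq V$ and $E_i\subseteq E$, with the following property in $B(\HH)$: the set $V_1$ is complete or anticomplete to $E_2$, and $V_2$ is complete or anticomplete to $E_1$. The next result takes the place that the gluing decomposition of $1$-Sperner hypergraphs has in~\cite{BGM}. We include a short proof for completeness.

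\begin{theorem}[Fouquet, Giakoumakis, and Vanherpe~\cite{FGV}]\label{thm:pure}
Every zigzag-free hypergraph $\HH=(V,E)$ with $|V|+|E|\ge2$ has a pure partition.
\end{theorem}

\begin{proof}
If $V$ or $E$ is empty, any partition into two non-empty sets will do. Otherwise, suppose first that the hyperedges are pairwise comparable. Then a smallest hyperedge is empty or contains a vertex that lies in all hyperedges. This hyperedge or vertex alone forms one side of a pure partition.

We may therefore assume that $B=B(\HH)$ has an induced $2K_2$. Let $D\subseteq V\cup E$ be maximal such that $B[D]$ is disconnected and has no isolated vertices. Let $u\notin D$ have a neighbor in $D$. By maximality, $u$ has a neighbor in every component of $B[D]$. We claim that $u$ is adjacent to every element of $D$ on the opposite side of $B$. If not, there is an induced path $u,u_1,u_2,u_3$ with $u_1,u_2,u_3$ in one component. An edge $w_1w_2$ of another component, with $w_1$ adjacent to $u$, extends it to an induced $P_6$. This proves the claim.

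Let $Z$ be the set of elements outside $D$ with no neighbor in $D$. By maximality, $Z$ is independent. Suppose that $Z=\emptyset$. If $D\ne V\cup E$, then $D$ is one side of a pure partition. If $D=V\cup E$, then any component of $B$ is one.

Suppose now that $Z\neq\emptyset$. As $V$ and $E$ play symmetric roles in $B$, we may assume that $V_1=Z\cap V$ is non-empty. Let $E_1$ be the family of hyperedges meeting $V_1$. It suffices to show that every $e\in E_1$ contains $V\setminus V_1$. Since $e$ has a neighbor $z\in V_1$, it lies outside $D\cup Z$, and so it contains $D\cap V$. Suppose that $e$ misses a vertex $v\notin D\cup Z$. Choose hyperedges $f_1,f_2$ in different components of $B[D]$ and a vertex $d\in f_1\cap D$. Then $z,e,d,f_1,v,f_2$ is an induced $P_6$, a contradiction.
\end{proof}

\section{Hypergraph formulations of the forbidden subgraphs}\label{sec:translate}

We begin with $F_4$. The four \emph{regions} of two hyperedges $e$ and $f$ are $e\cap f$, $e\setminus f$, $f\setminus e$, and $V\setminus(e\cup f)$. We say that $e$ and $f$ \emph{cross on} $X\subseteq V$ if all four regions meet $X$, and that they \emph{cross} if they cross on $V$. A set $X$ is \emph{cross-free} if no two hyperedges cross on it. Subsets of cross-free sets are cross-free.

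\begin{lemma}\label{lem:C}
If $S(\HH)$ is $F_4$-free, then the following hold:
\begin{enumerate}
\item[\rm(C1)] Two crossing hyperedges have exactly one common vertex.
\item[\rm(C2)] If $e$ and $f$ cross, then every hyperedge contains one of their four regions.
\item[\rm(C3)] For every hyperedge $g$, the set $V\setminus g$ is cross-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ and $f$ cross, and choose one vertex from each region. A second vertex of $e\cap f$ would induce an $F_4$ together with $e$, $f$, and the four chosen vertices. So would a hyperedge missing all four chosen vertices. As the choice was arbitrary, (C1) and (C2) follow. If $e$ and $f$ crossed on $V\setminus g$, then $g$ would contain none of their regions. This gives (C3).
\end{proof}

For $F_5$ it is more convenient to use the complement. The graph $\overline{F_5}$ consists of a triangle $\{f,g,h\}$ and four further vertices $x,y,z,w$, with neighborhoods $\{f,g\}$, $\{g,h\}$, $\{h\}$, and $\{f,g,h\}$, respectively.

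\begin{lemma}\label{lem:Z}
If $S(\HH)$ is $\overline{F_5}$-free, then the following hold:
\begin{enumerate}
\item[\rm(Z1)] The three hyperedges of a zigzag have no common vertex.
\item[\rm(Z2)] Every hyperedge contains at least one of the three vertices of any zigzag.
\item[\rm(Z3)] If hyperedges $e,e_1,e_2$ have a common vertex and $e$ meets both $e_1\setminus e_2$ and $e_2\setminus e_1$, then $e_1\sd e_2\subseteq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f,g,h;x,y,z)$ be a zigzag. A vertex of $f\cap g\cap h$ could play the role of $w$ in an induced $\overline{F_5}$, and so could a hyperedge missing $x$, $y$, and $z$. This gives (Z1) and (Z2).

For (Z3), take $x\in e\cap(e_1\setminus e_2)$ and $y\in e\cap(e_2\setminus e_1)$. If the conclusion fails, then by symmetry we may assume that some $z\in e_2\setminus e_1$ is not in $e$. Now $(e_1,e,e_2;x,y,z)$ is a zigzag, contrary to (Z1).
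\end{proof}

For $F_1$ and $F_2$ we use one hypergraph for each maximal clique $K$ of a graph $G$. Let $\HH_K$ have vertex set $K$ and hyperedges $N(v)\cap K$ for $v\in V(G)\setminus K$.

\begin{lemma}\label{lem:local}
Suppose that, for every maximal clique $K$ of $G$, any two incomparable hyperedges $e,f$ of $\HH_K$ satisfy
\begin{equation}\label{eq:local}
e\cup f=K\qquad\text{or}\qquad |e\setminus f|=|f\setminus e|=|K\setminus(e\cup f)|=1.
\end{equation}
Then $G$ is $\{F_1,F_2\}$-free.
\end{lemma}

\begin{proof}
Given an induced $F_1$ or $F_2$, extend its clique $\{a,b,c,d\}$ to a maximal clique $K$. The other two vertices of the subgraph lie outside $K$ and define incomparable hyperedges $e\ni a$ and $f\ni d$. For $F_1$ we have $b,c\notin e\cup f$. For $F_2$ we have $b\notin e\cup f$ and $c,d\in f\setminus e$. In both cases \eqref{eq:local} fails.
\end{proof}

\section{Decomposition theorems for two classes of split graphs}\label{sec:decomp}

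The two proofs follow the same plan. We cut the vertex set into a few pieces, each of which is missed by some hyperedge and therefore has a simple structure. We then show that, after switching, every hyperedge lies within a single piece.

\subsection{$F_4$-free split graphs}

\begin{theorem}\label{thm:F4}
If $S(\HH)$ is $F_4$-free, then $\HH$ is a $4$-switching of a laminar hypergraph.
\end{theorem}

\begin{proof}
We first partition $V$ into possibly empty sets $X,W_1,W_2$ such that:
\begin{itemize}
\item $W_1$ and $W_2$ are cross-free;
\item every hyperedge is trivial on at least one of $W_1$ and $W_2$;
\item either $|X|\le2$, or $|X|=3$ and $W_2=\emptyset$.
\end{itemize}
If $V$ is cross-free, take $W_1=V$. If some hyperedge $g$ has at most three vertices, take $X=g$ and $W_1=V\setminus g$, using (C3). So assume that all hyperedges have at least four vertices and that two hyperedges $e$ and $f$ cross. By (C1), $e\cap f=\{p\}$ for some vertex $p$. Put
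\[
A=e\setminus f,\qquad B=f\setminus e,\qquad O=V\setminus(e\cup f).
\]
Then $|B|\ge3$, and both $A$ and $V\setminus e$ are cross-free by (C3).

Call a hyperedge \emph{mixed} if it is trivial neither on $A$ nor on $V\setminus e$. A mixed hyperedge $g$ crosses $e$. By (C1), $g\cap e=\{a_g\}$ for some $a_g\in A$, and in particular $p\notin g$. If $g$ meets $B$, then $g$ also crosses $f$: we have $a_g\in g\setminus f$ and $p\in f\setminus g$, and the non-empty set $A\setminus g$ lies outside both. Hence $|g\cap B|\le1$ in any case. Thus $g$ contains none of $\{p\}$, $A$, and $B$, and (C2) gives $O\subseteq g$. Moreover, $|O|\ge|g|-2\ge2$.

Two mixed hyperedges $g,g'$ both contain $O$ and both miss $p$. If $a_g\ne a_{g'}$, they would cross and have at least two common vertices, contrary to (C1). So all mixed hyperedges meet $e$ in the same vertex. Let $X$ consist of $p$ and this vertex, or of $p$ alone if no hyperedge is mixed. Then $X$, $W_1=A\setminus X$, and $W_2=V\setminus e$ are as required.

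We finish with the usual passage from cross-free to laminar families~\cite{EG}. Choose a vertex $w_i$ in each non-empty $W_i$. Switch each hyperedge $e$ by $\{v\}$ for every $v\in e\cap X$, and by $W_i$ whenever $w_i\in e$. Call the result $e_0$. At most four sets are used in total. The set $e_0$ misses $X$ and the vertices $w_i$. It also misses $W_i$ whenever $e$ is trivial on $W_i$, so it is contained in $W_1$ or in $W_2$.

Suppose that two switched hyperedges $e_0$ and $f_0$ intersect and are incomparable. Then they lie in the same $W_i$, and they cross on $W_i$ because both miss $w_i$. Switching by $W_i$ only permutes the four regions within $W_i$, so $e$ and $f$ cross on $W_i$. This contradiction shows that the switched hypergraph is laminar.
\end{proof}

\subsection{$\overline{F_5}$-free split graphs}

\begin{theorem}\label{thm:F5}
If $S(\HH)$ is $\overline{F_5}$-free, then $\HH$ is a $6$-switching of a zigzag-free hypergraph.
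\end{theorem}

\begin{proof}
We may assume that $\HH$ has a zigzag $(f,g,h;x,y,z)$. Put $Y=g\cap h$, so that $y\in Y$ and $x\in g\setminus Y$. Let $\mathcal C$ be the family of hyperedges $c$ with $c\cap g=Y$. Every member of $\mathcal C$ contains $y$ and misses $x$. Replacing $h$ with a larger member of $\mathcal C$ preserves both the zigzag and $Y$. We may thus assume that $h$ is inclusion-maximal in $\mathcal C$.

Two members of $\mathcal C$ are \emph{linked} if they share a vertex outside $Y$. A member of $\mathcal C$ is \emph{inner} if it can be reached from $h$ by a sequence of links; this includes $h$ itself. Define
\[
U=\bigcup_{c\text{ inner}}(c\setminus Y),\qquad W=V\setminus(Y\cup U).
\]
Every member of $\mathcal C$ that meets $U$ is inner. The sets $Y,U,W$ partition $V$, and
\begin{equation}\label{eq:avoid}
f\cap Y=\emptyset,\qquad g\cap U=\emptyset,\qquad h\cap W=\emptyset,
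\end{equation}
where the first equality is (Z1). The following claims describe how the hyperedges meet the three pieces.

\begin{claim}\label{cl:1}
If $e$ is not trivial on $Y$, then $e\setminus Y=g\sd h$.
\end{claim}

\begin{proof}
Take $y'\in Y\setminus e$. By \eqref{eq:avoid}, $(f,g,h;x,y',z)$ is a zigzag. By (Z2), $e$ contains $x$ or $z$, so it meets $g\setminus h$ or $h\setminus g$. Note that $e,g,h$ have a common vertex.

If $e$ meets $g\setminus h$, then $g$ meets both $e\setminus h$ and $h\setminus e$, the latter in $y'$. By (Z3), $e\sd h\subseteq g$, that is, $h\setminus g\subseteq e\subseteq g\cup h$. Symmetrically, if $e$ meets $h\setminus g$, then $g\setminus h\subseteq e\subseteq g\cup h$. Since $g\setminus h$ and $h\setminus g$ are non-empty, each case implies the other. Hence both conclusions hold.
\end{proof}

\begin{claim}\label{cl:2}
If $Y\subseteq e$, then $e$ is inner or is trivial on $U$.
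\end{claim}

\begin{proof}
This is clear for $e\in\mathcal C$. Otherwise $e$ meets $g\setminus Y$. For an inner hyperedge $c$, the hyperedges $e,g,c$ all contain $y$, and we have $g\setminus c=g\setminus Y$ and $c\setminus g=c\setminus Y$. By (Z3), if $e$ meets $c\setminus Y$, then it contains $c\setminus Y$. Following the links, we see that if $e$ meets $U$, then it contains $U$.
\end{proof}

\begin{claim}\label{cl:3}
All hyperedges that miss $Y\cup\{x\}$ have the same trace on $U$.
\end{claim}

\begin{proof}
Suppose that $e_1$ and $e_2$ miss $Y\cup\{x\}$ and that $u\in U\cap(e_1\setminus e_2)$. Let $c$ be an inner hyperedge containing $u$. Then $(e_1,c,g;u,y,x)$ is a zigzag, and $e_2$ misses its three vertices. This contradicts (Z2).
\end{proof}

It remains to study the family $\mathcal R$ of hyperedges that miss $Y$, contain $x$, and meet $U$.

\begin{claim}\label{cl:4}
Every member of $\mathcal R$ meets $h$. Two members of $\mathcal R$ with the same trace on $h$ have the same trace on $U$.
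\end{claim}

\begin{proof}
Consider the inclusion-maximal inner hyperedges, one of which is $h$. They cover $U$. Any two of them are joined by a sequence of links using only maximal inner hyperedges, since each term of a linking sequence can be enlarged to a maximal one.

Let $c$ and $d$ be linked maximal inner hyperedges that differ as sets, and let $e\in\mathcal R$ meet $c$. We show that
\begin{equation}\label{eq:propagate}
e\cap d=\begin{cases} e\cap c\cap d, &\text{if } e\cap c\cap d\ne\emptyset,\\ d\setminus c, &\text{otherwise.}\end{cases}
\end{equation}
In the first case, suppose that $e\cap d$ contains a vertex outside $c$. Then $d$ meets $e\setminus c$, and it meets $c\setminus e$ in $y$. But $d$ misses $x\in e\setminus c$, contrary to (Z3).

In the second case, take $u\in e\cap c$ and $v\in c\cap d\cap U$. Then $u\notin d$ and $v\notin e$. If some $u'\in d\setminus c$ is not in $e$, then $(e,c,d;u,v,u')$ is a zigzag. Its three vertices lie in $U$, so $g$ misses them, contrary to (Z2). This proves \eqref{eq:propagate}.

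By \eqref{eq:propagate}, the trace $e\cap d$ is non-empty and is determined by $e\cap c$. Since $e$ meets some maximal inner hyperedge, it meets all of them. Following the links from $h$, we see that $e\cap h$ determines the trace of $e$ on each of them, and hence on $U$.
\end{proof}

\begin{claim}\label{cl:5}
The traces on $h$ of two members of $\mathcal R$ are equal or disjoint.
\end{claim}

\begin{proof}
Suppose that $e_1,e_2\in\mathcal R$ have a common vertex in $h$ and that $u\in(e_1\cap h)\setminus e_2$. Then $e_1$ contains $x\in e_2\setminus h$ and $u\in h\setminus e_2$, but misses $y\in h\setminus e_2$. This contradicts (Z3).
\end{proof}

\begin{claim}\label{cl:6}
The members of $\mathcal R$ have at most two distinct traces on $U$, or they all have the same trace on $W$.
\end{claim}

\begin{proof}
Assume that there are at least three traces on $U$. Let $e_1,e_2\in\mathcal R$ have different traces on $U$, and let $e_3\in\mathcal R$ have a third one. By Claims~\ref{cl:4} and~\ref{cl:5}, the sets $e_1\cap h$, $e_2\cap h$, and $e_3\cap h$ are non-empty and pairwise disjoint. Take $u_1\in e_1\cap h$ and $u_2\in e_2\cap h$. Both vertices lie in $U$.

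Suppose that $w\in W\cap(e_1\setminus e_2)$. Then $(e_2,h,e_1;u_2,u_1,w)$ is a zigzag. Both $g$ and $e_3$ miss $u_1$ and $u_2$, so by (Z2) both contain $w$. But now $(e_3,g,h;w,y,u_1)$ is a zigzag, and $e_2$ misses its three vertices, contrary to (Z2).

By symmetry, $e_1\cap W=e_2\cap W$. Thus members of $\mathcal R$ with different traces on $U$ agree on $W$. Two members with the same trace on $U$ then agree on $W$ as well, as we see by comparing each with a member having another trace on $U$.
\end{proof}

We can now define the switching. Let $T_0$ be the common trace from Claim~\ref{cl:3}, or $\emptyset$ if there are no such hyperedges. By Claim~\ref{cl:6}, there are sets $T_1$ and $T_2$ such that every $e\in\mathcal R$ satisfies $e\cap U\in\{T_1,T_2\}$ or $e\cap W=T_1$. We use the six sets
\[
g\sd h,\quad Y,\quad U,\quad T_0,\quad T_1,\quad T_2.
\]
By Claims~\ref{cl:1}--\ref{cl:3}, the following table covers all hyperedges. If several rows apply, we use the first.
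\begin{center}
\begin{tabular}{l|l|l}
hyperedge $e$ & switch by & result\\ \hline
not trivial on $Y$ & $g\sd h$ & $e\cap Y$\\
inner & $Y$ & $e\cap U$\\
contains $Y$ and $U$ & $Y$ and $U$ & $e\cap W$\\
contains $Y$, misses $U$ & $Y$ & $e\cap W$\\
misses $Y$ and $U$ & nothing & $e\cap W$\\
misses $Y$ and $x$ & $T_0$ & $e\cap W$\\
in $\mathcal R$, with $e\cap U=T_i$, $i\in\{1,2\}$ & $T_i$ & $e\cap W$\\
in $\mathcal R$, with $e\cap W=T_1$ & $T_1$ & $e\cap U$
\end{tabular}
\end{center}
Thus each hyperedge is replaced with its trace on one of $Y$, $U$, and $W$. Suppose that the resulting hypergraph has a zigzag. As a zigzag is a connected subgraph of the bigraph, its three vertices and its three hyperedges all lie within one of these sets. The corresponding original hyperedges then form a zigzag of $\HH$ on the same three vertices. By \eqref{eq:avoid}, one of $f,g,h$ misses all three, contrary to (Z2). This completes the proof.
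\end{proof}

\section{Implications for clique-width}\label{sec:cw}

\subsection{Split graphs}

Say that a graph $G$ is \emph{$t$-decomposable} if its vertices can be assigned \emph{types} from a set of size $t$ so that the following holds. Every set $X\subseteq V(G)$ with $|X|\ge2$ has a partition into non-empty sets $X_1$ and $X_2$ such that, for $v_1\in X_1$ and $v_2\in X_2$, the ordered pair of the types of $v_1$ and $v_2$ determines whether they are adjacent. Clearly, $G$ is $t$-decomposable if and only if $\overline G$ is.

\begin{lemma}\label{lem:types}
If $\HH$ is an $r$-switching of a zigzag-free hypergraph $\HH_0$, then $S(\HH)$ is $2^{r+1}$-decomposable.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_r$ be the switching sets. Suppose that the hyperedge $e$ arises from the hyperedge $e_0$ of $\HH_0$ by switching by the sets $T_i$ with $i\in\sigma(e)$. For $v\in V$, put $\tau(v)=\{i: v\in T_i\}$. The type of an element of $V\cup E$ records whether it is a vertex or a hyperedge, together with the set $\tau(v)$ or $\sigma(e)$. There are $2^{r+1}$ possible types. The statements $v\in e$ and $v\in e_0$ have the same truth value exactly when $|\tau(v)\cap\sigma(e)|$ is even.

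Let $X\subseteq V\cup E$ have at least two elements. The subgraph of $B(\HH_0)$ induced by $X$ is $P_6$-free, so Theorem~\ref{thm:pure} gives a pure partition $X_1,X_2$ of it. For a vertex $v\in X_1$ and a hyperedge $e\in X_2$, whether $v\in e_0$ does not depend on the choice of $v$ and $e$. Hence their types determine whether $v\in e$. The same holds with $X_1$ and $X_2$ exchanged. Finally, in $S(\HH)$ two hyperedges are always adjacent and two elements of $V$ never are.
\end{proof}

\begin{lemma}\label{lem:cw}
Every $t$-decomposable graph $G$ has clique-width at most $2t$.
\end{lemma}

\begin{proof}
Use as labels the $t$ types and a primed copy of each. We show by induction on $|X|$ that $G[X]$ can be built so that every vertex ends up labeled with its type. This is clear for $|X|=1$. Otherwise, take $X_1$ and $X_2$ as in the definition and build $G[X_1]$ and $G[X_2]$. Prime all labels in the latter and form the disjoint union. The edges between $X_1$ and $X_2$ are now created by joining suitable unprimed labels to suitable primed labels. Finally, remove the primes.
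\end{proof}

\begin{theorem}\label{thm:bounded}
Every $F_4$-free or $\overline{F_4}$-free split graph is $32$-decomposable and has clique-width at most $64$. Every $F_5$-free or $\overline{F_5}$-free split graph is $128$-decomposable and has clique-width at most $256$.
\end{theorem}

\begin{proof}
For $F_4$ and $\overline{F_5}$, decomposability follows from Theorems~\ref{thm:F4} and~\ref{thm:F5} and Lemma~\ref{lem:types}. For $\overline{F_4}$ and $F_5$, take complements. Lemma~\ref{lem:cw} gives the bounds on the clique-width.
\end{proof}

Together with Theorem~\ref{thm:old-split}, this yields the first dichotomy.

\begin{theorem}\label{thm:split}
For a graph $F$, the class of $F$-free split graphs has bounded clique-width if and only if $F$ or $\overline F$ is edgeless or is an induced subgraph of $F_4$ or $F_5$.
\end{theorem}

\subsection{Chordal graphs}

Condition \eqref{eq:local} allows $\HH_K$ to be a chain with one exceptional hyperedge. This small amount of freedom is enough to produce a grid-like structure.

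For $n\ge2$, let $G_n$ consist of a clique $\{s_1,\dots,s_n\}$ and $n$ disjoint paths $p^t_1p^t_2\cdots p^t_n$, $t\in[n]$, where
\[
p^t_i\text{ is adjacent to }s_j\quad\text{if and only if}\quad j\le i.
\]
There are no other edges. We write $S_i=\{s_1,\dots,s_i\}$. The construction resembles the Pohoata--Davies graphs from the study of treewidth (see~\cite{ACHS}), in which the vertices outside the paths form an independent set and have disjoint neighborhoods. The lower bound below uses the standard method of counting neighborhoods across a balanced subexpression (see, e.g.,~\cite{DP2}).

\begin{theorem}\label{thm:unbounded}
For every $n\ge2$, the graph $G_n$ is chordal and $\{F_1,F_2\}$-free, and $\cw(G_n)\ge n/3$.
\end{theorem}

\begin{proof}
Define the cliques
\[
Q^t_i=S_i\cup\{p^t_i,p^t_{i+1}\}\quad(i<n),\qquad Q^t_n=S_n\cup\{p^t_n\}.
\]
Order the vertices path by path, each path by increasing index, and put $s_1,\dots,s_n$ last. The later neighbors of $p^t_i$ form the clique $Q^t_i\setminus\{p^t_i\}$, and those of $s_j$ lie in the clique $S_n$. The first vertex of an induced cycle of length at least four would have two non-adjacent later neighbors, so $G_n$ is chordal. By considering the first vertex of a clique, we also see that every maximal clique is one of the sets $Q^t_i$.

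Let $K=Q^t_i$. A vertex $v\notin K$ has one of the following neighborhoods in $K$:
\begin{itemize}
\item $e=S_{i-1}\cup\{p^t_i\}$, if $v=p^t_{i-1}$;
\item $f=S_i\cup\{p^t_{i+1}\}$, if $v=s_{i+1}$ or $v=p^t_{i+2}$;
\item $S_j$ for some $j\le i$, in all other cases.
\end{itemize}
The hyperedges of $\HH_K$ other than $e$ form a chain, and $e$ contains $S_j$ for $j<i$. So the only possible incomparable pairs are $e,f$ and $e,S_i$. For the first pair, $e\cup f=K$. For the second, $e\setminus S_i=\{p^t_i\}$ and $S_i\setminus e=\{s_i\}$, while $K\setminus(e\cup S_i)$ is $\{p^t_{i+1}\}$ if $i<n$ and is empty if $i=n$. Thus \eqref{eq:local} holds, and $G_n$ is $\{F_1,F_2\}$-free by Lemma~\ref{lem:local}.

Now consider a $k$-expression of $G_n$, and let $P$ be the set of the $n^2$ path vertices. Take a minimal subexpression containing more than $2n^2/3$ vertices of $P$. Its last operation is a disjoint union, and one of the two operands has a vertex set $X$ with
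\[
n^2/3<|X\cap P|\le 2n^2/3.
\]
Vertices that have the same label in this operand have the same neighbors outside $X$ in $G_n$. Hence there are at most $k$ distinct sets $N(v)\setminus X$ with $v\in X$.

Suppose first that at least $n/3$ of the paths have vertices both inside and outside $X$. From each such path, choose a vertex of $X$ that has a neighbor on the path outside $X$. As there are no edges between different paths, the chosen vertices have pairwise distinct neighborhoods outside $X$. Hence $k\ge n/3$.

Otherwise, the paths of this kind contain fewer than $n^2/3$ vertices in total. So some path, say the $t$-th, lies entirely inside $X$, and another lies entirely outside $X$. The vertices of $S_n\cap X$ have pairwise distinct neighborhoods on the latter path, so $k\ge|S_n\cap X|$. The vertices $p^t_j$ with $s_j\notin X$ have pairwise distinct neighborhoods in $S_n\setminus X$, so $k\ge|S_n\setminus X|$. Hence $k\ge n/2$.
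\end{proof}

\begin{remark}
The graphs $G_n$ are even strongly chordal. Delete the vertices in the order used in the proof. Just before $p^t_i$ is deleted, we have
$N[p^t_i]\subseteq N[p^t_{i+1}]\subseteq N[s_i]\subseteq\dots\subseteq N[s_1]$,
where the second term is omitted if $i=n$. The order is therefore a simple elimination ordering in the sense of Farber~\cite{Farber}.
\end{remark}

The graphs $F_1$ and $F_2$ have six vertices and clique number four. The only graph in \eqref{eq:list} with more than five vertices is $\overline{K_{1,3}+2P_1}$, which has six vertices and clique number five. So neither $F_1$ nor $F_2$ is complete or an induced subgraph of a graph in \eqref{eq:list}. Theorems~\ref{thm:old-chordal} and~\ref{thm:unbounded} now yield the second dichotomy.

\begin{theorem}\label{thm:chordal}
For a graph $F$, the class of $F$-free chordal graphs has bounded clique-width if and only if $F$ is complete or is an induced subgraph of one of the seven graphs in \eqref{eq:list}.
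\end{theorem}

\section{Consequences for well-quasi-ordering and algorithms}\label{sec:consequences}

A graph class is \emph{$k$-well-quasi-ordered} if every infinite sequence of its members, with vertices labeled from $[k]$, has a term that embeds in a later term as an induced subgraph with labels preserved. Daligault, Rao, and Thomass\'e~\cite{DRT} conjectured the following result, which was proved in a recent preprint.

\begin{theorem}[Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT}]\label{thm:DMT}
Every hereditary $2$-well-quasi-ordered graph class has bounded clique-width.
\end{theorem}

The converse fails in general, as disjoint unions of paths show. It does hold for the classes of split graphs considered here.

\begin{theorem}\label{thm:wqo}
Let $F$ be a graph and let $\mathcal G$ be the class of $F$-free split graphs. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\mathcal G$ has bounded clique-width.
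\item[\rm(2)] For some $t$, all graphs in $\mathcal G$ are $t$-decomposable.
\item[\rm(3)] $\mathcal G$ is $k$-well-quasi-ordered for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{thm:split} and complementation, we may assume that $F$ is edgeless or is an induced subgraph of $F_4$ or $F_5$. In the latter case, (2) follows from Theorem~\ref{thm:bounded}. If $F$ is edgeless with $s$ vertices, then every graph in $\mathcal G$ is $S(\HH)$ for a hypergraph $\HH$ with fewer than $s$ vertices. Such a hypergraph is an $s$-switching of one whose hyperedges are all empty, so Lemma~\ref{lem:types} gives (2).

For the implication from (2) to (3), we use the usual tree encoding (cf.~\cite{DRT}). Partitioning the vertex set recursively, we represent a labeled $t$-decomposable graph by an ordered binary tree. The leaves are the vertices of the graph, each marked with its type and its label. Each internal node is marked with the function that gives the adjacency between the leaves of its left and right subtrees in terms of their types. For fixed $t$ and $k$ there are finitely many marks. By Kruskal's tree theorem~\cite{Kruskal}, in any infinite sequence of such trees, some tree embeds in a later one with marks, lowest common ancestors, and left-to-right order preserved. On the leaves, this is a label-preserving induced subgraph embedding.

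Finally, (3) implies (1) by Theorem~\ref{thm:DMT}.
\end{proof}

We end with the algorithmic consequences. For graphs of bounded clique-width, an expression with a bounded number of labels can be found in cubic time~\cite{Oum}. Theorem~\ref{thm:bounded} and the algorithms of~\cite{CMR,EGW,GS} therefore give the following.

\begin{corollary}
Let $F\in\{F_4,\overline{F_4},F_5,\overline{F_5}\}$. On $F$-free split graphs, every property definable in monadic second-order logic with quantification over vertices and vertex sets can be tested in cubic time. Moreover, {\sc Hamiltonian Cycle} and {\sc Graph Isomorphism} are solvable in polynomial time on these graphs.
\end{corollary}

\end{document}
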